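\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Dqc}{D_{\operatorname{qc}}}
\newcommand{\lt}{\otimes^{\mathbf{L}}}
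\newcommand{\aisle}[1]{\overline{\langle #1\rangle}^{(-\infty,0]}_{\otimes}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gr}{gr}

\title[Tensor $t$-structures without compact objects]{Tensor $t$-structures on algebraic stacks\\ without compact objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every quasi-compact algebraic stack with quasi-affine diagonal, we show that the tensor $t$-structures generated by perfect complexes correspond bijectively to Thomason filtrations. There is no restriction on the characteristic or on the cohomological dimension, and the derived category may have no nonzero compact object. The main step constructs connective perfect complexes with prescribed support. We also show that the classification is false for general quasi-compact quasi-separated stacks, even with affine stabilizers.
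\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{What is known}

The compactly generated $t$-structures on the derived category of a commutative ring correspond to the Thomason filtrations of its spectrum. This was proved in \cite{AJS} for Noetherian rings and in \cite{Hrbek} in general. The global versions concern \emph{$\otimes$-aisles}, that is, aisles stable under tensoring with $\Dqc^{\leq 0}$. Dubey and Sahoo treated Noetherian schemes \cite{DS}. Hrbek, Lank and Pizzirani then proved that compactly generated $\otimes$-aisles correspond to Thomason filtrations on any concentrated stack which has quasi-finite separated diagonal or is Deligne--Mumford over $\QQ$ \cite[Theorem 1.3]{HLP}.

Those stacks have finite linearly reductive stabilizers. To go further, one needs perfect complexes with a given closed support. These are easy to find on a regular stack, where coherent sheaves are perfect, and on a stack with the resolution property, where there are Koszul complexes. Hall and Rydh constructed them on stacks with quasi-finite separated diagonal, on $\QQ$-stacks of $s$-global type \cite[Theorems A and B]{HR}, and on Deligne--Mumford $\QQ$-stacks \cite[Theorem 7.4]{HRadd}. See \cite{HLLP,Lank} for related recent work.

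The constructions in \cite{HR,HRadd,HLP} glue local complexes by Thomason's localization theorem, so they depend on compact generation. That can fail completely: in positive characteristic, $\Dqc(B\mathbb{G}_a)$ has no nonzero compact object \cite[Proposition 3.1]{HNR}.

\subsection{What we do}

\subsubsection{Generation}

We construct the required complexes without gluing and without compact objects.

\begin{proposition}
\label{prop:support}
Let $\cX$ be a quasi-compact algebraic stack with quasi-affine diagonal, and let $Z\subseteq|\cX|$ be closed with quasi-compact complement. There is a perfect complex $P\in\Dqc^{\leq0}(\cX)$ with
\[
\supp(P)=\supp(\cH^0(P))=Z.
\]
\end{proposition}

The proof covers $Z$ by a stack $\cY$ which is projective over $\cX$ and has the resolution property. Locally, $\cY$ embeds in a scheme smooth over $\cX$ and carries a Koszul complex there. The obstructions to making this complex global lie in $H^2$, and they vanish on a tower of gerbes banded by vector bundles. The main difficulty is to come back down the tower, because in positive and mixed characteristic such gerbes have unbounded cohomology. Proposition~\ref{prop:kernel} supplies a finite substitute for the pushforward. It combines cohomology operators over a complete intersection with Steinberg modules.

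\subsubsection{Classification}

For $\cP\subseteq\Perf(\cX)$, let $\aisle{\cP}$ be the smallest $\otimes$-aisle containing $\cP$. We call such $\otimes$-aisles \emph{perfectly generated}. Put
\[
\phi_{\cP}(n):=\bigcup_{j\geq n,\ P\in\cP}\supp(\cH^j(P)).
\]

\begin{theorem}
\label{thm:main}
Let $\cX$ be a quasi-compact quasi-separated algebraic stack. The rule $\aisle{\cP}\mapsto\phi_{\cP}$ is a well-defined injection
\[
\left\{\begin{array}{c}\text{perfectly generated}\\ \otimes\text{-aisles on }\Dqc(\cX)\end{array}\right\}
\longrightarrow
\{\text{Thomason filtrations on }\cX\}.
\]
It is a bijection if $\cX$ has quasi-affine diagonal.
\end{theorem}

When the standard aisle is compactly generated, a $\otimes$-aisle is perfectly generated exactly when it is compactly generated (Remark~\ref{rmk:compact}). A quasi-finite separated diagonal is quasi-affine. So Theorem~\ref{thm:main} extends that case of \cite[Theorem 1.3]{HLP}, and removes both the concentratedness and the finiteness of stabilizers. For example, it applies to $[X/G]$, where $X$ is any quasi-compact quasi-separated algebraic space over a ring and $G$ is any flat affine group scheme of finite presentation over that ring.

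\subsubsection{Failure in general}

One would like to have the bijection for all quasi-compact quasi-separated stacks. This is false.

\begin{theorem}
\label{thm:counter}
There exist a reduced quasi-separated algebraic stack $\cX$ with affine stabilizers, flat and of finite type over $\ZZ$, and an irreducible closed subset $Z\subseteq|\cX|$, such that every perfect complex supported on $Z$ vanishes at the generic point of $Z$. In particular, the map in Theorem~\ref{thm:main} is not surjective for $\cX$.
\end{theorem}

The example has non-separated diagonal and mixed characteristic. We do not determine the exact class of stacks for which the bijection holds. By \cite{HLP} it also contains the Deligne--Mumford $\QQ$-stacks with non-separated diagonal, which our construction does not cover. We do not know whether it contains all stacks with separated diagonal, or all stacks over $\FF_p$.

\section{Preliminaries}

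\subsection{Algebraic stacks}

We use the definitions of \cite{Stacks}. All stacks are quasi-compact and quasi-separated, and unadorned products are over $\ZZ$.

\subsubsection{Categories}

A \textbf{chart} of $\cX$ is a smooth morphism from an affine scheme. We regard $\Dqc(\cX)$ as the limit of the derived $\infty$-categories of the charts, taken along the smooth morphisms between them. Objects of $\Dqc^{\leq0}$ are called \textbf{connective}. We write $\bR f_*$ for the right adjoint of $\mathbf{L}f^*$. If $f$ is representable, then $\bR f_*$ has finite cohomological dimension and satisfies flat base change and the projection formula \cite{HR}. On a Noetherian stack, a complex with bounded coherent cohomology is perfect if and only if it has finite Tor-dimension.

\subsubsection{Support}

A point $x$ is in the support of a quasi-coherent sheaf if the sheaf has nonzero stalk at one, and hence every, point of a chart above $x$. The support of a complex is the union of the supports of its cohomology sheaves.

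\subsubsection{Basic stacks}

A stack of finite type over $\ZZ$ is \textbf{basic} if it has a quasi-affine morphism to some $B\GL_{n,\ZZ}$. By the theorem of Totaro and Gross \cite{Totaro,Gross}, it is equivalent that the stabilizers are affine and every coherent sheaf is a quotient of a vector bundle. Basic stacks have affine diagonal. They are stable under products, projective bundles, and passage to the source of a quasi-affine morphism of finite type. Their quasi-coherent cohomology is computed by $\Ext$ in the category of quasi-coherent sheaves \cite[Theorem C.1]{HNR}.

A \textbf{base} will mean an irreducible basic stack which is smooth over $\ZZ$. A morphism is \textbf{projective} if it is proper and representable and has a relatively ample line bundle.

\subsection{\texorpdfstring{$t$}{t}-structures}
\label{sec:t}

A set of objects in a presentable stable $\infty$-category generates an aisle under colimits and extensions \cite[Proposition 1.4.4.11]{HA}. The category $\Dqc^{\leq0}(\cX)$ is presentable, so it is generated under colimits by a set. Hence, for $\cP\subseteq\Perf(\cX)$, the objects $M\lt P$ with $M$ connective and $P\in\cP$ generate an aisle. This is $\aisle{\cP}$. On an affine scheme it is simply the aisle generated by $\cP$.

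\subsection{Thomason filtrations}
\label{sec:thomason}

A subset of $|\cX|$ is \textbf{Thomason} if it is a union of closed subsets with quasi-compact complements. A \textbf{Thomason filtration} is a family of Thomason subsets $\phi(n)\supseteq\phi(n+1)$, $n\in\ZZ$.

We use the following part of \cite[Theorem 5.1]{Hrbek}. For every compactly generated aisle over a commutative ring, there is a Thomason filtration $\psi$ such that the aisle is generated by the shifted Koszul complexes $K(f_1,\dots,f_r)[-n]$ with $V(f_1,\dots,f_r)\subseteq\psi(n)$.

\section{Descent}

Throughout this section, $\cS$ is a base.

\subsection{Vector gerbes}

Let $0\to W\to E\to E''\to0$ be an exact sequence of vector bundles on $\cS$, and let $\tau$ be an $E''$-torsor. The stack $\cS'=[\tau/E]$ of $E$-torsors lifting $\tau$ is a gerbe over $\cS$ banded by $W$. We call it a \textbf{vector gerbe}, and a \textbf{line gerbe} if $W$ has rank one. A morphism to $\cS$ lifts to $\cS'$ if and only if it kills the class $\partial\tau\in H^2(\cS,W)$. A \textbf{tower} is a finite composition.

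\begin{lemma}
\label{lem:gerbes}
\hfill
\begin{enumerate}
\item A vector gerbe over $\cS$ is a base.
\item Let $\cY\subseteq\cS$ be a closed substack and $M$ a quasi-coherent sheaf on $\cY$. Every class in $H^2(\cY,M)$ vanishes on $\cY\times_{\cS}\cS'$ for some vector gerbe $\cS'\to\cS$.
\item For every tower of vector gerbes $\cS'\to\cS$, there is a tower of projective bundles and line gerbes $\cS''\to\cS$ which factors through $\cS'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Smoothness and irreducibility are clear. The morphism $[\tau/E]\to B_{\cS}E$ is affine. Its target classifies extensions $0\to E\to E^+\to\cO\to0$, so it is locally closed in a vector bundle over $\cS\times B\GL_{e+1}$, where $e$ is the rank of $E$.

(2) Push $M$ forward to $\cS$, and represent the class by an exact sequence $0\to M\to M_1\to M_0\to\cO\to0$. Choose a map $E'\to M_0$ from a vector bundle which surjects onto $\cO$. Let $E''$ and $\tau$ be the preimages of $0$ and $1$ in $E'$. Choose a map $E\to M_1\times_{M_0}E''$ from a vector bundle which surjects onto $E''$, and let $W=\ker(E\to E'')$. Up to sign, our class is the image of $\partial\tau$ under the induced map $W\to M$. Note that if $M$ is a vector bundle on $\cS$, then pushing out lets us take $W=M$.

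(3) By induction, it suffices to kill one class $\alpha\in H^2(\cS,W)$. After passing to the flag bundle, $W$ has a filtration with invertible quotients. A line gerbe kills the image of $\alpha$ in the top quotient. Then $\alpha$ comes from the next step of the filtration, and we repeat.
\end{proof}

\subsection{Steinberg modules}

Classes of high degree can also be killed by tensoring with a vector bundle. The vanishing behind this goes back to \cite{CPSK}. For its use in equivariance problems, compare \cite{PS}.

\begin{lemma}
\label{lem:steinberg}
There is an integer $c\geq1$, depending only on $\cS$, with the following property. Let $M\in\Dqc(\cS)$ be bounded and connective, and let $\xi\in H^a(\cS,M)$ with $a>c$. Then $\xi$ maps to zero in $H^a(\cS,M\otimes\End F)$ for some nonzero vector bundle $F$.
\end{lemma}

\begin{proof}
Say that such an $F$ kills $\xi$. Given a triangle $M'\to M\to M''$, suppose $F$ kills the image of $\xi$ in $M''$. Then the image of $\xi$ in $M\otimes\End F$ comes from $M'\otimes\End F$. If $F'$ kills this new class, then $F\otimes F'$ kills $\xi$. So we may argue by d\'evissage.

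Let $G=\GL_{n,\ZZ}$ and let $\cS\to BG$ be quasi-affine. Choose $c$ larger than the cohomological dimension of this morphism. By the projection formula and d\'evissage, it suffices to kill $\xi\in H^a(G,M)$, for a $G$-module $M$ and $a\geq2$, by a representation which is finite free over $\ZZ$. Cohomology commutes with filtered colimits, so we may assume $M$ is finitely generated.

First let $M$ be finite, and allow any $a\geq1$. By d\'evissage, $M$ is killed by a prime $p$, and the cohomology is that of $G_{\FF_p}$. Put $\lambda=(p^r-1)(n-1,\dots,1,0)$, with $r$ so large that $\lambda+\nu$ is dominant for all weights $\nu$ of $M$. By the tensor identity and Kempf vanishing, $M\otimes H^0(\lambda)$ is filtered by the induced modules $H^0(\lambda+\nu)$. The Steinberg module $H^0(\lambda)$ is simple, so it is also a Weyl module. There are no higher extensions from a Weyl module to an induced module. See \cite[II.3.19, II.4.5, II.4.13]{Jantzen} for these facts. Thus $H^a(G,M\otimes\End F)=0$, where $F$ is the integral Weyl module of highest weight $\lambda$.

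It remains to treat torsion-free $M$ and $a\geq2$. Since $G_{\QQ}$ is linearly reductive, $k\xi=0$ for some $k>0$. Then $\xi$ comes from $H^{a-1}(G,M/kM)$, and the previous case applies.
\end{proof}

\subsection{Twisted algebras}

Let $g\colon\cS'\to\cS$ be a tower of vector gerbes and $T$ a chart of $\cS$. As $T$ is affine, it has a lift $\sigma\colon T\to\cS'$, and any two lifts are isomorphic. The automorphism group scheme $N_\sigma$ of the lift is an iterated extension of vector groups. As a scheme it is a vector bundle over $T$, so $\cO(N_\sigma)$ is a projective $\cO(T)$-module. These groups form the relative inertia $N\to\cS'$ of $g$.

\begin{definition}
A \textbf{twisted algebra} on $\cS$ consists of such a tower $g$, a coherent sheaf of associative $\cO_{\cS'}$-algebras $R$, a homomorphism $\chi\colon N\to R^\times$, and an algebra map $\varepsilon\colon R\to\cO_{\cS'}$. We require that $\varepsilon\chi=1$ and that $N$ acts on $R$ by conjugation through $\chi$. A \textbf{twisted module} is a quasi-coherent left $R$-module on which $N$ acts through $\chi$.
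\end{definition}

Over a chart $T$, pullback along a lift $\sigma$ identifies twisted modules with modules over the finite $\cO(T)$-algebra $R_\sigma=\sigma^*R$. Without choosing a lift, a twisted module over $T$ is a system of $R_\sigma$-modules, functorial in $\sigma$, in which automorphisms act through $\chi$. Let $D(\cS,R)$ be the limit, over the charts of $\cS$, of the derived $\infty$-categories of these abelian categories. An object is \textbf{perfect} if it is perfect over each $R_\sigma$.

The opposite algebra $R^{\mathrm{op}}$ is a twisted algebra by means of $\chi^{-1}$. If $M$ is a twisted $R^{\mathrm{op}}$-module and $M'$ a twisted $R$-module, then $N$ acts trivially on $M\otimes_RM'$, so this sheaf descends to $\cS$. Derived tensor products commute with flat base change, and we form them chart by chart. The same applies to $\bR\mathcal{H}om_R$ between bounded coherent objects, which takes values in $\Dqc^+(\cS)$. The tensor product of two twisted algebras is a twisted algebra for the fiber product of the towers. We regard $\cO$ as a left or right twisted module through $\varepsilon$.

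\begin{lemma}
\label{lem:strict}
A connective object of $D(\cS,R)$ with bounded coherent cohomology is represented by a bounded complex of coherent twisted modules in degrees $\leq0$.
\end{lemma}

\begin{proof}
A surjective chart $q\colon T\to\cS$ is affine. So restriction to $T$ is conservative and $t$-exact, and it has a $t$-exact right adjoint $q_*$. Every twisted module embeds in some $q_*I$ with $I$ an injective $R_\sigma$-module. By adjunction, $\Hom(M,q_*I[i])=0$ for all twisted modules $M$ and all $i>0$. Therefore $D^+(\cS,R)$ is the derived category of twisted modules. Finally, twisted modules are unions of their coherent submodules because $\cS'$ is Noetherian. So a bounded complex with coherent cohomology has a quasi-isomorphic coherent subcomplex.
\end{proof}

\begin{definition}
A \textbf{kernel} for $R$ is a connective perfect object $C\in D(\cS,R)$ such that $\cH^0(\cO\lt_RC)$ has support $|\cS|$.
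\end{definition}

\subsection{Line gerbes}

A representation of $\mathbb{G}_a$ of bounded polynomial degree is a module over a truncated divided power algebra. We first dominate that algebra by a complete intersection.

\begin{lemma}
\label{lem:lci}
For each $m\geq1$, there are $\ell>m$ and a graded subring $\Lambda\subseteq\QQ[z]/(z^\ell)$, free of rank $\ell$ over $\ZZ$, such that:
\begin{enumerate}
\item $z^i/i!$ lies in $\Lambda_i$ for $i<\ell$, and generates it for $i\leq m$;
\item $\Lambda$ is the quotient of a graded polynomial ring over $\ZZ$ by a homogeneous regular sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
For a prime $p\leq m$, let $p^{r_p}$ be the least power of $p$ exceeding $m$. Put $\ell=(m+1)\prod_{p\leq m}p^{r_p}$. Define $\Lambda$ by requiring $\Lambda_{(p)}$ to be the $\ZZ_{(p)}$-algebra generated by:
\begin{itemize}
\item $z^{p^j}/(p^j)!$ for $0\leq j<r_p$, and $z^{p^{r_p}}/p^\ell$, if $p\leq m$;
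\item $z$ and $z^{m+1}/p^\ell$, if $m<p<\ell$;
\item $z$, if $p\geq\ell$.
\end{itemize}
In each list, a power of each generator is a $\ZZ_{(p)}$-multiple of the next one, and the power of degree $\ell$ of the last generator is zero. Modulo these relations there is one monomial in each degree below $\ell$. So they present $\Lambda_{(p)}$, which is therefore a complete intersection. Legendre's formula for the valuation of $i!$ gives (1).

Write $\Lambda=\ZZ[t_1,\dots,t_b]/I$ with the $t_i$ of positive degree. As $\Lambda$ is a local complete intersection, $I/I^2$ is a graded projective $\Lambda$-module of rank $b$. It is graded free because $\Lambda_0=\ZZ$. Lifts of a homogeneous basis generate $I$ by the graded Nakayama lemma, and so they form a regular sequence.
\end{proof}

Given a line gerbe over $\cS$ banded by $L$, we obtain a twisted algebra
\[
\Lambda(L)=\bigoplus_i\Lambda_i\otimes L^{\otimes i},\qquad \chi(x)=\sum_i\frac{z^i}{i!}\otimes x^{\otimes i}.
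\]
It is isomorphic to its opposite by $z\mapsto-z$.

\begin{lemma}
\label{lem:line}
The twisted algebra $R=\Lambda(L)$ has a kernel $C$ such that $\cH^0(C)$ is a nonzero vector bundle on $\cS$, with $R$ acting through $\varepsilon$.
\end{lemma}

\begin{proof}
We take iterated cones on cohomology operators, as in \cite{AI}. Call $C\in D(\cS,R)$ a \emph{candidate} if it is connective with bounded coherent cohomology, $\cH^0(C)$ is as in the statement, and $C\otimes\QQ$ is perfect over $\cS_{\QQ}$.

\emph{Step 1: a candidate exists.} Let $\Lambda'\subseteq\QQ[z]/(z^{\ell+1})$ be the ring generated by the $\Lambda_i$ and $z^\ell/\ell!$. Then $R'=\Lambda'(L)$ is a twisted algebra surjecting onto $R$. Put $C=\tau^{\geq-1}(R\lt_{R'}\cO)$, so that $\cH^0(C)=\cO$. Over $\QQ$, the module $\cO$ locally has the periodic $R'$-free resolution with differentials $z$ and $z^\ell$. Hence $C\otimes\QQ$ is locally the cone of $z$ on $R\otimes\QQ$.

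\emph{Step 2: the operators.} Let $f_1,\dots,f_b$ be the regular sequence defining $\Lambda$. On a chart $\Spec B$ trivializing $L$ we have $R_\sigma=\Lambda\otimes B$. The $f_j$ define cohomology operators $\theta_j\colon\mathrm{id}\to[2]$ on $D(\Lambda\otimes B)$. They are natural transformations commuting with shifts and with flat base change in $B$. Since $B$ is regular, $\Ext^*(C,C')$ is a finite module over $(\Lambda\otimes B)[\theta_1,\dots,\theta_b]$ for all bounded coherent $C$ and $C'$ \cite{Gulliksen,AS}. In particular, $C$ is perfect if every $\theta_j$ is nilpotent on it.

By naturality, the operators do not depend on $\sigma$. Changing the trivialization of $L$ multiplies $\theta_j$ by a fixed power of the transition unit, because $f_j$ is homogeneous. For a candidate $C$, consider the algebra
\[
\cE=\bigoplus_{e\in\ZZ}\bR\mathcal{H}om_R(C,C\otimes L^{\otimes e})\in\Dqc^+(\cS).
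\]
Then $\theta_j$ is a global section of $\cH^2(\cE)$. It lies in a single summand, say that of index $e_j$, and it is central in $\cH^*(\cE)$.

\emph{Step 3: globalizing a power.} Fix $j$ and write $\theta=\theta_j$. As $C\otimes\QQ$ is perfect, $\theta^d$ is killed by a nonzero integer for all large $d$. Consider the multiplicative spectral sequence
\[
E_2^{u,v}=H^u(\cS,\cH^v(\cE))\Longrightarrow H^{u+v}(\cS,\cE).
\]
If $\theta^d$ survives to $E_r$ and $k\theta^d=0$, then centrality gives
\[
d_r(\theta^{dk})=k\,\theta^{d(k-1)}d_r(\theta^d)=0.
\]
So some power of $\theta$ survives to any given page. With $c$ as in Lemma~\ref{lem:steinberg}, we thus find $d\geq1$ such that $\theta^d$ lifts to $H^{2d}(\cS,\tau^{>2d-c}\cE)$. The obstruction to lifting further lies in $H^{2d+1}(\cS,\tau^{\leq2d-c}\cE)$. By that lemma, it is killed by a nonzero vector bundle $F$. We obtain a morphism
\[
C\otimes F\longrightarrow C\otimes F\otimes L^{\otimes de_j}[2d]
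\]
in $D(\cS,R)$ which equals $\theta^d$ on each chart.

The fiber of this morphism is a candidate, with zeroth cohomology $\cH^0(C)\otimes F$. On each chart, $\theta^{2d}$ vanishes on the fiber by naturality. Any $\theta_i$ which was nilpotent on $C$ is still nilpotent on the fiber. Applying this construction for $j=1,\dots,b$ in turn gives a perfect candidate.
\end{proof}

\subsection{Existence of kernels}

\begin{proposition}
\label{prop:kernel}
Every twisted algebra $R$ on a base $\cS$ has a kernel.
\end{proposition}

\begin{proof}
If the tower of $R$ has a section $\sigma$, then the free module $\sigma^*R$ is a kernel. By Lemma~\ref{lem:gerbes}, it therefore suffices to treat the following situation: $q\colon\cS_1\to\cS$ is a projective bundle or a line gerbe, and the pullback of $R$ to $\cS_1$ has a kernel $C_1$. By Lemma~\ref{lem:strict}, represent $C_1$ by a bounded complex of coherent twisted modules in degrees $\leq0$. Write $H=\cH^0(\cO\lt_RC_1)$.

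Let $q$ be a projective bundle, and put $C=\bR q_*(C_1(k))$. On a chart, $C$ has bounded coherent cohomology. The \v{C}ech complex shows that it has finite Tor-dimension over $R_\sigma$, so it is perfect. For $k\gg0$, Serre vanishing and the projection formula show that $C$ is connective and that $\cH^0(\cO\lt_RC)=q_*(H(k))$. This sheaf has full support once $H(k)$ is relatively globally generated.

Let $q$ be a line gerbe banded by $L$. The group $L$ acts $R$-linearly on the terms of $C_1$. They are coherent, so there is an $m$ such that the action has the form $x\mapsto\sum_{i\leq m}\partial_i(x^{\otimes i})$. The group law says that $\partial_i\partial_j=\binom{i+j}{i}\partial_{i+j}$, where $\partial_i=0$ for $i>m$. Take $\Lambda$ as in Lemma~\ref{lem:lci}. Let $z^i/i!$ act by $\partial_i$ for $i\leq m$, and let $\Lambda_{>m}$ act by zero. This makes $C_1$ a complex of twisted $R\otimes\Lambda(L)$-modules on $\cS$.

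Let $C'$ be the kernel for $\Lambda(L)^{\mathrm{op}}$ given by Lemma~\ref{lem:line}, and put
\[
C=C'\lt_{\Lambda(L)}C_1\in D(\cS,R).
\]
This object is connective. A chart of $\cS$ lifts to a chart of $\cS_1$, and on it $C$ lies in the thick subcategory generated by $C_1$. So $C$ is perfect. Finally,
\[
\cH^0(\cO\lt_RC)=\cH^0(C')\otimes H/\Lambda(L)_{>0}H,
\]
which has full support because $\Lambda(L)_{>0}$ is nilpotent.
\end{proof}

\section{Generation}

We begin with a form of Chow's lemma. Its proof combines Jouanolou's device, flattening as in \cite{RG}, and the argument for Adams Hopf algebroids in \cite{Hovey}.

\begin{lemma}
\label{lem:chow}
Let $\cX$ be an integral stack of finite type over $\ZZ$ with quasi-affine diagonal. There is a projective surjection $\cY\to\cX$ with $\cY$ basic.
\end{lemma}

\begin{proof}
A surjective chart $U\to\cX$ is quasi-affine and of finite type. So there is an immersion $U\to\Spec\Sym F_0$ with $F_0$ coherent on $\cX$. Let $U^c$ be the schematic closure. Choose a coherent $\cO_{\cX}$-submodule $F_1\subseteq\cO_{U^c}$ whose zero locus is $U^c\setminus U$.

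The $F_i$ are locally free on a dense open substack. Take the closure of this open substack in the product of the Grassmannians of the $F_i$. This gives an integral stack $\cX_1$, projective and birational over $\cX$, on which $F_i$ modulo torsion is a vector bundle $E_i$. The scheme $U_1=U\times_{\cX}\cX_1$ is smooth over $\cX_1$, so its schematic closure $U_1^c$ in $U^c\times_{\cX}\cX_1$ is torsion-free over $\cX_1$. Hence $U_1^c$ is closed in $\Spec\Sym E_0$, and there is a map $E_1\to\cO_{U_1^c}$ with zero locus $U_1^c\setminus U_1$. Put
\[
U_2=\{(u,e)\in U_1^c\times_{\cX_1}E_1 : e(u)=1\}.
\]
This is an affine bundle over $U_1$, and it is closed in a vector bundle $E$ over $\cX_1$.

The closure of $U_2$ in the projective completion of $E$ is flat over a dense open substack of $\cX_1$. Let $\cY$ be the closure of the resulting section of the relative Hilbert scheme, and let $\bar q\colon\overline U\to\cY$ be the universal family. Its affine part is $q\colon U_3=U_2\times_{\cX_1}\cY\to\cY$, since both are flat over $\cY$ and they agree generically. Thus $q_*\cO$ is the colimit of the sheaves $V_k=\bar q_*\cO(k)$, which are vector bundles for $k\gg0$.

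Let $L$ be ample for $\cY\to\cX$. The scheme $U_3$ is affine over $U\times_{\cX}\cY$, so $q^*L$ is ample. Given a coherent sheaf $M$ on $\cY$, twist it by a power of $L$ so that $q^*M$ is generated by finitely many sections. We have
\[
\Gamma(U_3,q^*M)=\operatorname{colim}_k\Hom(V_k^\vee,M),
\]
and each section lies in the image of the pullback of the corresponding map $V_k^\vee\to M$. As $q$ is faithfully flat, $M$ is a quotient of a vector bundle. The stabilizers of $\cY$ are affine, so $\cY$ is basic.
\end{proof}

For the next two statements, let $\cX$ be of finite type over $\ZZ$ with separated diagonal. Let $\pi\colon\cY\to\cX$ be projective, with $\cY$ basic and nonempty, and let $L$ be $\pi$-ample. Using $L$ for the second factor, we get a quasi-affine morphism $\cY\to B(\GL_n\times\mathbb{G}_m)$. It factors through an immersion into a vector bundle. So $\cY$ is a closed substack of a base $\cS$ to which $L$ extends. Write
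\[
f\colon\cY\to\cX\times\cS
\]
for the induced morphism. Its pullback to any chart is a scheme, because $\pi$ is projective and $\cS$ has affine diagonal.

\begin{lemma}
\label{lem:koszul}
There are a tower of vector gerbes $\cS'\to\cS$, a nilpotent thickening $\cA$ of $\cY'=\cY\times_{\cS}\cS'$ of finite type over $\cX\times\cS'$, and a bounded complex $K$ of coherent $\cO_{\cA}$-modules, such that:
\begin{enumerate}
\item $K$ has finite Tor-dimension over $\cX$;
\item $K$ has a finite decreasing filtration whose graded pieces $\gr^jK$, $j\geq0$, are pullbacks of bounded complexes $G_j$ of coherent $\cO_{\cY}$-modules in degrees $\leq0$, with $G_0=\cO_{\cY}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a representable morphism with cotangent complex $\mathbb{L}$, the square-zero extensions of the source by a quasi-coherent sheaf $I$ are classified by $\Ext^1(\mathbb{L},I)$ \cite[Theorem 1.1]{Olsson}. We use this to build a stack which is locally an infinitesimal neighborhood of $\cY$ in a smooth scheme.

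\emph{Step 1: first order.} Represent $\tau^{\geq-1}\mathbb{L}_f$ by a two-term complex of coherent sheaves. Cover its term of degree zero by a vector bundle and pull back. This gives a model $[I_1\to V_0]$ with $V_0$ a vector bundle. The projection to $I_1[1]$ defines a square-zero extension $\cA_2$ of $\cY$ by $I_1$.

We describe it locally, over a chart of $\cX\times\cS$. Embed an affine open piece of $\cY$ in an affine space $\bA$ over the chart, with ideal $\mathfrak a$. There is a quasi-isomorphism of complexes
\[
[\mathfrak a/\mathfrak a^2\to\Omega_{\bA}|_{\cY}]\longrightarrow[I_1\to V_0],
\]
and $\cO_{\cA_2}$ is the pushout of $\cO_{\bA}/\mathfrak a^2$ along $\mathfrak a/\mathfrak a^2\to I_1$. Therefore $\Omega_{\cA_2}|_{\cY}=V_0$. Functions on $\cA_2$ whose differentials form a basis of $V_0$ give an unramified map to an affine space. So, Zariski locally, $\cA_2$ is closed in a scheme $B$ which is smooth over the chart and has $\Omega_B|_{\cY}=V_0$. Let $J$ be the ideal of $\cY$ in $B$. The kernel of $J/J^2\to I_1$ maps to zero in $V_0$, so it lies in $\cH^{-1}(\mathbb{L}_f)$. That sheaf injects into $I_1$. Hence $\cA_2=V(J^2)$.

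Fix finitely many such affine models $Y_\alpha\subseteq B_\alpha$ with the $Y_\alpha$ covering $\cY$. Choose a surjection $V_1\to I_1$ from a vector bundle of constant rank $r$, which we may assume is free on each $Y_\alpha$. Consider the Koszul complex of
\[
V_1\otimes\gr_J\cO_{B_\alpha}\to\gr_J\cO_{B_\alpha},
\]
graded with $V_1$ in degree one. Its homology is finitely generated and killed by all elements of positive degree. We can therefore fix $n>\max(r,1)$ such that, for every $\alpha$, it is exact in degrees $\geq n$.

In Steps 2 and 3 we kill finitely many classes in $H^2$ by Lemma~\ref{lem:gerbes}(2). Each time, we add a vector gerbe to the tower $\cS'\to\cS$, pull back what has been constructed, and lift the chosen charts to the new gerbe. The lifted charts are smooth, and the $Y_\alpha$ still cover $\cY'$.

\emph{Step 2: higher order.} Suppose $j\geq2$ and we have a thickening $\cA_j$ of $\cY'$ over $\cX\times\cS'$ which restricts to $V(J^j)\subseteq B_\alpha$ for each $\alpha$. Let $\mathbb{L}$ be the derived restriction to $\cY'$ of its cotangent complex over $\cX\times\cS'$. On $Y_\alpha$,
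\[
\tau^{\geq-1}\mathbb{L}=[J^j/J^{j+1}\xrightarrow{0}V_0].
\]
Put $I_j=\cH^{-1}(\mathbb{L})$. Then $\mathcal{E}xt^1(\mathbb{L},I_j)=\mathcal{E}nd(I_j)$. The obstruction to lifting the identity to $\Ext^1(\mathbb{L},I_j)$ lies in $H^2(\cY',V_0^\vee\otimes I_j)$, and we kill it. A lift defines an extension $\cA_{j+1}$ of $\cA_j$ by $I_j$. On the affine scheme $Y_\alpha$ it has the same class as $V(J^{j+1})$, so the two are isomorphic.

We stop at $\cA=\cA_n$. Let $\cJ$ be the ideal of $\cY'$ in $\cA$, and put $\cA_1=\cY'$.

\emph{Step 3: equations.} We lift $V_1\to I_1$ to a map $s\colon V\to\cJ$ from a vector bundle on $\cA$. Suppose we have $V$ on $\cA_j$ and $s\colon V\to\cJ/\cJ^{j+1}$, where $1\leq j<n$. Put $I=\cJ^j/\cJ^{j+1}$ and $I'=\cJ^{j+1}/\cJ^{j+2}$. The obstruction to lifting $V$ to $\cA_{j+1}$ lies in $H^2(\cY',\End V_1\otimes I)$, and we kill it. Given a lift of $V$, the obstruction to lifting $s$ is a class $o\in H^1(\cY',V_1^\vee\otimes I')$. Changing the lift of $V$ by a class in $H^1(\cY',\End V_1\otimes I)$ changes $o$, up to sign, by the image of that class under the surjection
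\[
V_1^\vee\otimes V_1\otimes I\longrightarrow V_1^\vee\otimes I'
\]
induced by $s$. We kill the boundary of $o$ in $H^2$ of the kernel. Then $o$ is such an image, so $s$ lifts for a suitable lift of $V$.

\emph{Step 4: the complex.} Let $K$ be the complex
\[
\textstyle\bigwedge^rV\otimes\cO_{\cA}/\cJ^{n-r}\to\cdots\to V\otimes\cO_{\cA}/\cJ^{n-1}\to\cO_{\cA}
\]
with the Koszul differential of $s$. Filter it by the images of $\bigwedge^iV\otimes\cJ^{j-i}$, where nonpositive powers of $\cJ$ mean $\cO_{\cA}$. The terms of $\gr^jK$ are quotients of $\bigwedge^iV_1\otimes\Sym^{j-i}I_1$. The inertia of the gerbe $\cY'\to\cY$ acts trivially on them, so $\gr^jK$ descends to $\cY$. Also $\gr^0K=\cO_{\cY'}$. This proves (2).

For (1) we use an argument of Serre \cite[IV.A.3]{Serre}. Work in the local ring of $B_\alpha$ at a point of $Y_\alpha$. Lift $s$ to $r$ elements of $J$, and filter their Koszul complex $\widetilde K$ in the same way by subcomplexes $F^j$. The stalk of $K$ is $\widetilde K/F^n$. By the choice of $n$, the complex $F^j/F^{j+1}$ is exact for $j\geq n$. So every cycle of $F^n$ is homologous to a cycle of $F^j=J^{j-n}F^n$, for arbitrarily large $j$. The Artin--Rees lemma gives $H^*(F^n)=J\cdot H^*(F^n)$, and so $F^n$ is exact. Thus the stalk of $K$ is quasi-isomorphic to $\widetilde K$, a complex in degrees $[-r,0]$ of modules flat over $\cX$.
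\end{proof}

\begin{proposition}
\label{prop:image}
There is a connective perfect complex $P$ on $\cX$ such that $\supp(P)=\supp(\cH^0(P))=\pi(|\cY|)$.
\end{proposition}

\begin{proof}
Take $\cS'$, $\cA$ and $K$ from Lemma~\ref{lem:koszul}. Let $\cJ$ be the ideal of $\cY'$ in $\cA$, with $\cJ^n=0$.

\emph{Step 1: a family of twisted algebras.} Choose a vector bundle $E$ on $\cS'$ with quasi-affine frame bundle, and put $F_d=(\cO\oplus E\oplus E^\vee)^{\otimes d}$. Let $T$ be a chart of $\cS$ with a lift $\sigma$, and write $N=N_\sigma$. Let $\cO(N)_d\subseteq\cO(N)$ be the submodule spanned by the matrix coefficients of $\sigma^*F_d$. These submodules form an increasing multiplicative filtration. It is exhaustive because $N$ is closed in $\GL(\sigma^*E)$.

The convolution algebra $\cO(N)^\vee$ acts on every representation of $N$. Let $R_{d,\sigma}$ be its image in $\End(\sigma^*F_d)$, that is, its quotient by the annihilator of $\cO(N)_d$. Since $\cO(N)$ is projective, $R_{d,\sigma}$ is the smallest submodule such that $R_{d,\sigma}\otimes\cO(N)$ contains the tautological automorphism $\chi$ of $\sigma^*F_d$. Its formation therefore commutes with flat base change. We obtain a twisted algebra $R_d\subseteq\End F_d$, with $\varepsilon$ given by the trivial summand of $F_d$. A representation $\rho\colon M\to M\otimes\cO(N)$ is a twisted $R_d$-module as soon as $\rho(M)$ lies in the image of $M\otimes\cO(N)_d$.

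\emph{Step 2: $K$ is a module over one of them.} Let $U$ be a chart of $\cX$. Write $Y_{U,T}\subseteq A_\sigma$ and $K_\sigma$ for the pullbacks of $\cY'\subseteq\cA$ and $K$ to $U\times T$. The group $N$ acts on $(A_\sigma,K_\sigma)$ over $U\times T$, and it acts trivially on $Y_{U,T}$. So the terms of $K_\sigma$ are sheaves of $N$-representations on the topological space of $Y_{U,T}$. In the following inclusions, tensor products stand for their images.

On an affine open subset of $A_\sigma$, choose finitely many algebra generators $x_i$ over $\cO(U\times T)$, and finitely many module generators $k_i$ of the terms of $K_\sigma$. For some $e$,
\[
\rho(x_i)-x_i\otimes1\in\cJ\otimes\cO(N)_e,\qquad \rho(k_i)\in K_\sigma\otimes\cO(N)_e.
\]
The condition
\[
\rho(x)-x\otimes1\in\sum_{0<j<n}\cJ^j\otimes\cO(N)_{je}
\]
is stable under sums, products and inverses, because $\cJ^n=0$. It therefore holds for all local functions $x$ on this open subset. It follows that $\rho(K_\sigma)\subseteq K_\sigma\otimes\cO(N)_{ne}$ there. The same $e$ works after any base change of $(U,T)$. By quasi-compactness and faithfully flat descent, a single $d$ gives $\rho(K_\sigma)\subseteq K_\sigma\otimes\cO(N)_d$ for all $(U,T,\sigma)$.

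Put $R=R_d$. Then $K_\sigma$ is a filtered complex of sheaves of $\cO(U)\otimes R_\sigma$-modules. On the graded pieces $N$ acts trivially, so $R_\sigma$ acts through $\varepsilon$.

\emph{Step 3: descent to $\cX\times\cS$.} Compute $\bR\Gamma(Y_{U,T},K_\sigma)$ by the Godement resolution. This is a complex of $\cO(U)\otimes R_\sigma$-modules, functorial in $(U,T,\sigma)$, on which automorphisms of $\sigma$ act through $\chi$. In other words, it is a complex of twisted modules over $T$. By Proposition~\ref{prop:kernel}, there is a kernel $C$ for $R^{\mathrm{op}}$. Put
\[
Q(U,T)=C_T\lt_R\bR\Gamma(Y_{U,T},K_\sigma).
\]
By flat base change, these complexes define an object $Q\in\Dqc(\cX\times\cS)$.

Lemma~\ref{lem:koszul}(1) and the projection formula show that $\bR\Gamma(Y_{U,T},K_\sigma)$ has finite Tor-dimension over $\cO(U)$. As $C_T$ is perfect, $Q(U,T)$ lies in the thick subcategory generated by this complex. Hence $Q$ has finite Tor-dimension over $\cX$.

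Let $C_0=C\lt_R\cO$, a connective perfect complex on $\cS$. By Lemma~\ref{lem:koszul}(2), $Q$ has a finite filtration with graded pieces
\[
\bR f_*H_j,\qquad H_j=C_0|_{\cY}\lt G_j.
\]
Each $H_j$ is connective with bounded coherent cohomology. The piece with $j=0$ is the top quotient, and $\cH^0(H_0)=\cH^0(C_0)|_{\cY}$ has support $|\cY|$.

\emph{Step 4: pushforward to $\cX$.} Let $q\colon\cX\times\cS\to\cX$ be the projection, and put $P=\bR q_*(Q\otimes L^{\otimes k})$. It has a finite filtration with graded pieces $\bR\pi_*(H_j\otimes L^{\otimes k})$. So $P$ has bounded coherent cohomology and is supported on $\pi(|\cY|)$.

For a quasi-coherent sheaf $M$ on $\cX$, consider the natural map
\[
P\lt M\longrightarrow\bR q_*(Q\otimes L^{\otimes k}\lt q^*M).
\]
It is an isomorphism on each graded piece, by the projection formulas for the representable morphisms $f$ and $\pi$. So it is an isomorphism. Its target is bounded below uniformly in $M$, since $Q$ has finite Tor-dimension over $\cX$ and $\bR q_*$ is left $t$-exact. Thus $P$ is perfect.

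For $k\gg0$, Serre vanishing makes all the graded pieces of $P$ connective. Then $P$ is connective, and $\cH^0(P)$ surjects onto $\pi_*(\cH^0(H_0)\otimes L^{\otimes k})$. For $k\gg0$, this sheaf has support $\pi(|\cY|)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:support}]
By \cite[Corollary C]{RydhAbs}, $\cX$ is an inverse limit, with affine transition maps, of stacks $\cX_\lambda$ of finite presentation over $\ZZ$. For large $\lambda$, the stack $\cX_\lambda$ has quasi-affine diagonal \cite[Theorem C]{RydhApp}. Since $Z$ has quasi-compact complement, it is the preimage of a closed subset of $\cX_\lambda$ for large $\lambda$. The required properties of $P$ are preserved by derived pullback. So we may assume that $\cX$ is of finite type over $\ZZ$.

Taking direct sums, we may also assume that $Z$ is irreducible. Lemma~\ref{lem:chow}, applied to $Z$ with its reduced structure, gives a projective morphism $\cY\to\cX$ with image $Z$ and basic source. Now apply Proposition~\ref{prop:image}.
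\end{proof}

\section{Classification}

\subsection{The correspondence}

In this subsection, $\cX$ is any quasi-compact quasi-separated stack and $\cP\subseteq\Perf(\cX)$. The reduction to the affine case follows \cite[\S4]{HLP}. We check that it needs no compactness.

\begin{lemma}
\label{lem:invariant}
The function $\phi_{\cP}$ is a Thomason filtration. Moreover, $\phi_{\cP}(n)$ is the union of the sets $\supp(\cH^n(E))$ for $E\in\aisle{\cP}$.
\end{lemma}

\begin{proof}
For perfect $P$, the locus where $P$ lies in degrees $<n$ is open and quasi-compact. This follows by descending induction on $n$, because $\cH^n(P)$ is finitely presented on the locus where $P$ lies in degrees $\leq n$. The first claim follows.

Consider the complexes $E$ with $\supp(\cH^n(E))\subseteq\phi_{\cP}(n)$ for all $n$. Equivalently, for each $n$, the stalks of $E$ outside $\phi_{\cP}(n)$ lie in degrees $<n$. This class contains $\cP$. It is closed under colimits, extensions, and tensoring with connective complexes, so it contains $\aisle{\cP}$. For the reverse inclusion of supports, take $E=P[j-n]$ with $P\in\cP$ and $j\geq n$.
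\end{proof}

\begin{lemma}
\label{lem:local}
Let $u\colon U\to\cX$ be a surjective chart. A complex $E$ is right orthogonal to $\aisle{\cP}$ if and only if $u^*E$ is right orthogonal to $\aisle{u^*\cP}$.
\end{lemma}

\begin{proof}
We have $\Hom(M\lt P,E)=\Hom(M,P^\vee\lt E)$. So $E$ is right orthogonal to $\aisle{\cP}$ if and only if $P^\vee\lt E\in\Dqc^{\geq1}(\cX)$ for all $P\in\cP$. This can be checked after the faithfully flat pullback $u^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map is well defined by Lemma~\ref{lem:invariant}.

Suppose first that $\cX$ is an affine scheme. By \S\ref{sec:thomason}, the aisle $\aisle{\cP}$ is generated by the Koszul complexes attached to some Thomason filtration $\psi$. Applying Lemma~\ref{lem:invariant} to both generating sets gives $\psi=\phi_{\cP}$. So $\phi_{\cP}$ determines the aisle.

In general, let $u\colon U\to\cX$ be a surjective chart. Then $\phi_{u^*\cP}=u^{-1}\phi_{\cP}$, so $\phi_{\cP}$ determines $\aisle{u^*\cP}$. By Lemma~\ref{lem:local} it determines the right orthogonal of $\aisle{\cP}$, and hence the aisle. This proves injectivity.

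Now let $\cX$ have quasi-affine diagonal, and let $\phi$ be a Thomason filtration. For each closed $Z$ with quasi-compact complement, choose $P_Z$ as in Proposition~\ref{prop:support}. The filtration of $P_Z[-n]$ equals $Z$ in degrees $\leq n$ and is empty in degrees $>n$. Hence $\cP=\{P_Z[-n] : Z\subseteq\phi(n)\}$ satisfies $\phi_{\cP}=\phi$.
\end{proof}

\begin{remark}
\label{rmk:compact}
Compact objects of $\Dqc(\cX)$ are perfect \cite[Lemma 4.4]{HR}, so a compactly generated $\otimes$-aisle is perfectly generated. Conversely, suppose that $\Dqc^{\leq0}(\cX)$ is generated by a set $\mathcal{G}$ of compact objects. Then $\aisle{\cP}$ is generated as an aisle by the compact objects $\mathcal{G}\lt\cP$, so the two notions agree. By \cite[Proposition 1.1]{HLP}, this applies to the stacks treated there.
\end{remark}

\subsection{The counterexample}

We adjoin a square root to a tautological automorphism, and then force that square root to be trivial on an open subset. The construction was suggested by the failure of Thomason localization for locally free matrix factorizations \cite{EP}.

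\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Step 1: the stack.} Let $G=\GL_{2,\ZZ}$ act on $G\times\bA^1\times\bA^2$ by $h\cdot(g,t,v)=(hgh^{-1},t,hv)$. Let $U$ be the reduced invariant closed subscheme
\[
U=\{t=0,\ v=0\}\cup\{g=1\}.
\]
The coordinate $g$ fixes the point $(g,t,v)$ of $U$. So it is a natural automorphism of the identity functor of the action groupoid $G\times U\rightrightarrows U$.

Adjoin a square root $\gamma$ of this automorphism. That is, take two copies of $G\times U$ as the scheme of arrows, and write their points as $h$ and $h\gamma$. Compose them by the rules that $\gamma$ commutes with all arrows and $\gamma^2=g$. On the invariant open subscheme $U^\circ=\{t\neq0\}$ we have $g=1$. We may therefore glue the two copies along $G\times U^\circ$, identifying $h\gamma$ with $h$ there.

The result is a smooth groupoid in Noetherian schemes with object scheme $U$. Let $\cX$ be its quotient stack. It is reduced, quasi-separated, flat and of finite type over $\ZZ$. Each stabilizer consists of one or two copies of a closed subgroup of $\GL_2$, so it is affine. Let $Z$ be the image of the invariant closed subscheme $\{g=1,\ v=0\}=\Spec\ZZ[t]$.

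\emph{Step 2: odd weights vanish generically on $Z$.} Let $P$ be any perfect complex on $\cX$. Let $D\cong\mathbb{G}_m$ be the subgroup of matrices $\operatorname{diag}(a,1)$, and put $\Gamma=\ZZ/2$. Sending the generator of $\Gamma$ to $\gamma$ gives a morphism
\[
\Spec\ZZ[t]\times B(D\times\Gamma)\to\cX
\]
with image $Z$. Fix an odd integer $n$, and let $P_n$ be the part of $D$-weight $n$ of the pullback of $P$. It is a complex of $\ZZ[t][\Gamma]$-modules which is perfect over $\ZZ[t]$. We claim that $P_n\otimes\QQ(t)=0$.

Put $k=\FF_2$. Restrict the groupoid to the objects $(\operatorname{diag}(a,1),0,0)$ over $k$, and to the arrows $h$ and $h\gamma$ with $h\in D$. This gives an affine group scheme over $k[a^{\pm1}]$, generated by $D$ and $\gamma$ with $\gamma^2=a$. Its representations of $D$-weight $n$ are the modules over
\[
k[a^{\pm1}][\gamma]/(\gamma^2-a^n).
\]
This ring is regular because $n$ is odd. So the weight $n$ part of the restriction of $P$ is perfect over it. Its derived fiber at $a=1$ is then perfect over $k[\gamma]/(\gamma^2-1)=k[\Gamma]$. That fiber is also the derived fiber of $P_n\lt k$ at $t=0$, since both come from the point $(1,0,0)$ of $U$.

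It follows that $P_n\lt k[t]_{(t)}$ is perfect over the Noetherian local ring $k[t]_{(t)}[\Gamma]$. Hence $P_n\lt k(t)$ is perfect over $k(t)[\Gamma]$. But $\gamma$ is the identity where $t\neq0$. So $P_n\lt k(t)$ is pulled back from $\Spec k(t)$, and is a direct sum of shifts of the trivial module. The trivial module is not perfect over $k(t)[\Gamma]$, so $P_n\lt k(t)=0$. A perfect complex over $\ZZ[t]$ whose fiber at the prime $(2)$ vanishes also vanishes at the generic point. This proves the claim.

\emph{Step 3: conclusion.} Put $F=\QQ(t)$. Let $P'$ be the pullback of $P$ to $[\bA^2_F/\GL_2]$ along the component $\{g=1\}$, and let $P'_0$ be its derived fiber at the origin. By Step 2, the cohomology of $P'_0$ has only even $D$-weights. The irreducible representation $\Sym^i\otimes\det^j$ has $D$-weights $j,\dots,j+i$. Hence $\SL_2$ acts trivially on the cohomology of $P'_0$.

Suppose that $P$ is supported on $Z$ and is nonzero at its generic point. Then $P'$ is nonzero and supported at the origin. After a shift, its top cohomology $M$ is in degree zero. Let $\mathfrak m\subseteq B=F[v_1,v_2]$ be the ideal of the origin. Then $M/\mathfrak mM=H^0(P'_0)$, and $\Tor_1^B(M,F)$ is a quotient of $H^{-1}(P'_0)$. So $\SL_2$ acts trivially on both.

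Lift a basis of $M/\mathfrak mM$ to $\SL_2$-invariant elements of $M$. This gives an equivariant surjection $B^{\oplus b}\to M$ with $b>0$. Its kernel $M'\subseteq\mathfrak m^{\oplus b}$ has finite colength, so
\[
\Tor_1^B(M,F)=M'/\mathfrak mM'\neq0.
\]
However, $\mathfrak m$ is a direct sum of nontrivial irreducible representations of $\SL_2$. So no subquotient of $\mathfrak m^{\oplus b}$ has a nonzero invariant, which is a contradiction.

Thus every perfect complex supported on $Z$ vanishes at the generic point of $Z$. The constant Thomason filtration with value $Z$ is therefore not of the form $\phi_{\cP}$.
\end{proof}

\begin{thebibliography}{CPSK77}

\bibitem[AJS10]{AJS} L.~Alonso Tarr\'io, A.~Jerem\'ias L\'opez, and M.~Saor\'in, \emph{Compactly generated $t$-structures on the derived category of a Noetherian ring}, J. Algebra 324 (2010).

\bibitem[AI07]{AI} L.~L.~Avramov and S.~B.~Iyengar, \emph{Constructing modules with prescribed cohomological support}, Illinois J. Math. 51 (2007).

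\bibitem[AS98]{AS} L.~L.~Avramov and L.-C.~Sun, \emph{Cohomology operators defined by a deformation}, J. Algebra 204 (1998).

\bibitem[CPSK77]{CPSK} E.~Cline, B.~Parshall, L.~Scott, and W.~van der Kallen, \emph{Rational and generic cohomology}, Invent. Math. 39 (1977).

\bibitem[DS23]{DS} U.~V.~Dubey and G.~Sahoo, \emph{Compactly generated tensor $t$-structures on the derived categories of Noetherian schemes}, Math. Z. 303 (2023).

\bibitem[EP15]{EP} A.~I.~Efimov and L.~Positselski, \emph{Coherent analogues of matrix factorizations and relative singularity categories}, Algebra Number Theory 9 (2015).

\bibitem[Gro17]{Gross} P.~Gross, \emph{Tensor generators on schemes and stacks}, Algebr. Geom. 4 (2017).

\bibitem[Gul74]{Gulliksen} T.~H.~Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. 34 (1974).

\bibitem[HLLP25]{HLLP} J.~Hall, A.~Lamarche, P.~Lank, and F.~Peng, \emph{Compact approximation and descent for algebraic stacks}, arXiv:2504.21125.

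\bibitem[HNR19]{HNR} J.~Hall, A.~Neeman, and D.~Rydh, \emph{One positive and two negative results for derived categories of algebraic stacks}, J. Inst. Math. Jussieu 18 (2019).

\bibitem[HR17]{HR} J.~Hall and D.~Rydh, \emph{Perfect complexes on algebraic stacks}, Compos. Math. 153 (2017).

\bibitem[HR18]{HRadd} J.~Hall and D.~Rydh, \emph{Addendum: \'Etale d\'evissage, descent and pushouts of stacks}, J. Algebra 498 (2018).

\bibitem[Hov04]{Hovey} M.~Hovey, \emph{Homotopy theory of comodules over a Hopf algebroid}, Contemp. Math. 346 (2004).

\bibitem[Hrb20]{Hrbek} M.~Hrbek, \emph{Compactly generated $t$-structures in the derived category of a commutative ring}, Math. Z. 295 (2020).

\bibitem[HLP25]{HLP} M.~Hrbek, P.~Lank, and S.~Pizzirani, \emph{Perfectly generated $t$-structures for algebraic stacks}, arXiv:2506.18803.

\bibitem[Jan03]{Jantzen} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

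\bibitem[Lan26]{Lank} P.~Lank, \emph{Perfect generation for regular algebraic stacks}, arXiv:2601.04053.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Ols06]{Olsson} M.~Olsson, \emph{Deformation theory of representable morphisms of algebraic stacks}, Math. Z. 253 (2006).

\bibitem[PS13]{PS} B.~Parshall and L.~Scott, \emph{Variations on a theme of Cline and Donkin}, Algebr. Represent. Theory 16 (2013).

\bibitem[RG71]{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).

\bibitem[Ryd15]{RydhApp} D.~Rydh, \emph{Noetherian approximation of algebraic spaces and stacks}, J. Algebra 422 (2015).

\bibitem[Ryd23]{RydhAbs} D.~Rydh, \emph{Absolute noetherian approximation of algebraic stacks}, arXiv:2311.09208.

\bibitem[Ser00]{Serre} J.-P.~Serre, \emph{Local algebra}, Springer, 2000.

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

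\bibitem[Tot04]{Totaro} B.~Totaro, \emph{The resolution property for schemes and stacks}, J. Reine Angew. Math. 577 (2004).

\end{thebibliography}

\end{document}
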